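# Semi-infinite monomial bases for double Yangians in all types and at all positive integer levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butorac, Jing, Kožić and Yang constructed semi-infinite monomial bases for the two level 1 modules of the double Yangian of $\mathfrak{sl}_2$. We extend their theorem to every finite-dimensional simple Lie algebra $\mathfrak g$ and every dominant integral weight $\Lambda$ of positive level. We prove that $L(\Lambda)$ deforms uniquely to a module over the double Yangian, and that the deformation has a basis of semi-infinite monomials with periodic tail. For $\mathfrak{sl}_N$ we determine the difference conditions and construct a translation operator that produces the tail.

## 1. Previous results

Semi-infinite bases for $\widehat{\mathfrak{sl}}_2$ are due to Feigin and Stoyanovsky [FS], building on [LP]. Primc treated all standard modules in types $A$ and $B_2$, and basic modules in classical types [P1, P3]. Type $C$ is treated in [BPT, T]. For $D_4$ at arbitrary level, the recent paper [BJT] obtains spanning sets. Ding and Feigin treated $U_q(\widehat{\mathfrak{sl}}_2)$ [DF].

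For double Yangians, the only semi-infinite construction I know is [BJKY]. It covers $\mathfrak{sl}_2$ and $\mathfrak{gl}_2$ at level 1 and depends on the bosonic formulas of [IK]. Level 1 modules in higher rank appear in [I, GRW, KL]. Vacuum modules of arbitrary level appear in [EK, KL], and a deformation of $L(k\Lambda_0)$ can be obtained from Kong's work [Ko].

We remove the restrictions on type, rank, level and highest weight.

## 2. Results

Normalize the invariant form on $\mathfrak g$ so that long roots have square length 2. Let $\hat{\mathfrak g}=\mathfrak g[t^{\pm1}]\oplus\mathbb Cc$, with Chevalley generators $e_i,f_i$ and null root $\delta$. Fix a dominant integral weight $\Lambda$ of level $k\ge1$. Let $L=L(\Lambda)=\bigoplus_\nu L_\nu$ be the irreducible module, with its usual finite-dimensional weight spaces and highest vector $v_\Lambda$.

### Modules

For nodes $i,j$ of $\mathfrak g$ put
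$$d_{ij}=\tfrac12(\alpha_i,\alpha_j),\qquad g_{ij}(u)=\frac{u+d_{ij}h}{u-d_{ij}h},\qquad \delta(u,v)=\sum_{r\in\mathbb Z}u^{-r-1}v^r .$$
A *restricted $\mathrm{DY}(\mathfrak g)$-module of level $k$* is a space $V[[h]]$ with fields
$$x_i^\pm(u)=\sum_r x^\pm_{i,r}u^{-r-1},\qquad \xi_i(u)=\sum_r\xi_{i,r}u^{-r-1}$$
in $\operatorname{Hom}(V,V((u)))[[h]]$, subject to the following relations. Let $\xi_i^+$ and $\xi_i^-$ be the parts with $r\ge0$ and $r<0$, and put $H_i^\pm=1\pm h\xi_i^\pm$.

- **(Y1)** $[H_i^\pm(u),H_j^\pm(v)]=0$ and $H_i^+(u)H_j^-(v)=\dfrac{g_{ij}(u-v)}{g_{ij}(u-v-kh)}H_j^-(v)H_i^+(u)$.
- **(Y2)** $H_i^\pm(u)x_j^+(v)=g_{ij}(u-v)\,x_j^+(v)H_i^\pm(u)$.
- **(Y3)** $H_i^+(u)x_j^-(v)=g_{ij}(u-v)^{-1}x_j^-(v)H_i^+(u)$ and $H_i^-(u)x_j^-(v)=g_{ij}(u-v+kh)^{-1}x_j^-(v)H_i^-(u)$.
- **(Y4)** $h[x_i^+(u),x_j^-(v)]=\delta_{ij}\big(\delta(u,v)H_i^+(u)-\delta(u+kh,v)H_i^-(u)\big)$.
- **(Y5)** $(u-v\mp d_{ij}h)\,x_i^\pm(u)x_j^\pm(v)=(u-v\pm d_{ij}h)\,x_j^\pm(v)x_i^\pm(u)$.
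- **(Y6)** $\operatorname{Sym}_{u_1,\dots,u_m}[x_i^\pm(u_1),[\dots,[x_i^\pm(u_m),x_j^\pm(v)]\dots]]=0$ for $i\ne j$ and $m=1-\langle\alpha_j,\alpha_i^\vee\rangle$.

Rational functions are expanded for large $u$ in relations containing $H_i^+(u)$, and for large $v$ in those containing $H_i^-(u)$. These are the usual relations [IK, I, GRW] with shifted arguments. For $\mathfrak{sl}_2$, our $x^+(u),x^-(u),H^\pm(u)$ are the currents $E(u),F(u-kh/2),H^\pm(u\mp kh/4)$ of [BJKY].

Reduction modulo $h$, denoted by a bar, makes $V$ a $\hat{\mathfrak g}$-module, the *classical limit*. A family in $V[[h]]$ is a topological basis exactly when it reduces to a basis of $V$. We define homogeneous vectors and operators on $L[[h]]$ using the weight grading and $\deg h=\delta$.

**Theorem 1.**

(a) There is a restricted $\mathrm{DY}(\mathfrak g)$-module $\mathcal L(\Lambda)=L[[h]]$ with classical limit $L(\Lambda)$, on which $x^\pm_{i,r}$ and $\xi_{i,r}$ are homogeneous of degrees $\pm\alpha_i+r\delta$ and $r\delta$.

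(b) Every restricted module of level $k$ whose classical limit is a direct sum of integrable modules $L(\Lambda')$ is isomorphic to the completed direct sum of the corresponding $\mathcal L(\Lambda')$. In particular, $\mathcal L(\Lambda)$ is unique up to isomorphism.

### Bases

Fix a nonzero dominant element $\mu$ of the coroot lattice. Let $w$ be the translation in the affine Weyl group with $w(\alpha+r\delta)=\alpha+(r+\langle\alpha,\mu\rangle)\delta$. Choose a reduced expression $w=\mathsf s_{i_1}\cdots\mathsf s_{i_l}$ and extend it to $s\in\mathbb Z$ by $i_{s+l}=i_s$. Put
$$w_0=1,\qquad w_s=w_{s-1}\mathsf s_{i_s},\qquad \beta_s=w_{s-1}\alpha_{i_s},\qquad k_s=\langle\Lambda,\alpha_{i_s}^\vee\rangle .$$

The roots $\beta_1,\dots,\beta_l$ are the $\alpha+r\delta$ with $0\le r<\langle\alpha,\mu\rangle$, and $\beta_{s+l}=w\beta_s$. Thus the $\beta_s$ list all roots $\alpha+r\delta$ with $\langle\alpha,\mu\rangle>0$, and $r\to\pm\infty$ as $s\to\pm\infty$. Every finite segment of the word is reduced. Every affine node occurs in it, because $w$ has infinite order.

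*Root operators* are $\mathbb C[[h]]$-linear operators $y_s$ on $\mathcal L(\Lambda)$ such that $\bar y_s$ is the action of a nonzero root vector of root $\beta_s$. The standard choice is
$$y_s=[\dots[x^+_{j_1,r},x^+_{j_2,0}],\dots,x^+_{j_p,0}],$$
where $\beta_s=\alpha_{j_1}+\dots+\alpha_{j_p}+r\delta$ and all partial sums are roots.

A *tail* is a sequence $(\Omega_m)_{m\ge0}$ in $\mathcal L(\Lambda)$ with
$$0\neq\bar\Omega_m\in L_{w_m\Lambda},\qquad \Omega_{m-1}=y_m^{k_m}\Omega_m .$$
The second condition is an exact equality over $\mathbb C[[h]]$.

Let $\mathcal S$ be the set of sequences $a=(a_s)_{s\in\mathbb Z}$ of nonnegative integers with $a_s=0$ for $s\ll0$ and $a_s=k_s$ for $s\gg0$. Given a tail and $a\in\mathcal S$, the *semi-infinite monomial*
$$y^a=\cdots y_{m-1}^{a_{m-1}}y_m^{a_m}\,\Omega_m$$
is independent of $m\gg0$.

Let $B$ be the crystal of $L$, with highest element $b_\Lambda$ and the usual maps $\tilde e_i,\tilde f_i,\varepsilon_i,\varphi_i$. A *path* is a sequence in $B$ with $b_s=\tilde e_{i_s}^{\max}b_{s-1}$. Its *exponents* are $a_s=\varphi_{i_s}(b_{s-1})$. Since every node recurs, $b_s=b_\Lambda$ and $a_s=k_s$ for $s\gg0$. Define
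$$\mathcal A=\{\text{exponent sequences of paths }(b_s)_{s\in\mathbb Z}\text{ with }a_s=0\text{ for }s\ll0\}\subset\mathcal S .$$

**Theorem 2 (main theorem).** Let $\mathfrak g$, $\Lambda$, $\mu$ and the reduced word be arbitrary.

(a) If each $y_s$ is homogeneous of degree $\beta_s$, as for the standard choice, then a tail exists.

(b) For any root operators and any tail, $\{y^a:a\in\mathcal A\}$ is a topological basis of $\mathcal L(\Lambda)$.

### Type A

Let $\mathfrak g=\mathfrak{sl}_N$, $n=N-1$ and $i_s=s\bmod N$. This word belongs to $\mu=N\omega_1^\vee$, with $l=nN$ (see §5.1). Choose $\lambda\in\mathbb Z^N$ with $\lambda_i-\lambda_{i+1}=k_i$. Define $c_r$ and $p_r(u)\in\mathbb C[u^{\pm1}][[h]]$ for $r\in\mathbb Z$ by
$$c_j=\lambda_{N+1-j}+j\quad(1\le j\le N),\qquad c_{r+N}=c_r+k+N,$$
$$p_0=1,\qquad p_r(u)=(u-c_rh)\,p_{r-1}(u).$$
Put $X_1(u)=x_1^+(u)$, $X_j(u)=[X_{j-1}(u),x^+_{j,0}]$, and
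$$y_{nr+j}=\operatorname{Res}_u\,p_r(u)X_j(u)\qquad(1\le j\le n,\ r\in\mathbb Z).$$

**Theorem 3.**

(a) $\mathcal A=\{a\in\mathcal S:\ a_s+a_{s+1}+\dots+a_{s+N-1}\le k\text{ for all }s\}$.

(b) Up to a unit of $\mathbb C[[h]]$, there is a unique $\Omega\in\mathcal L(\Lambda)$ with $\bar\Omega\ne0$ such that, for all $i$,
$$x^+_{i,r}\Omega=0\quad(r\ge0),\qquad H_i^+(u)\Omega=\frac{u+(\frac{i-1}2-\lambda_{i+1})h}{u+(\frac{i-1}2-\lambda_i)h}\,\Omega. \tag{$\mathrm H_\lambda$}$$

(c) There is an invertible operator $T$ on $\mathcal L(\Lambda)$ with
$$Ty_sT^{-1}=y_{s+l},\qquad \Omega=y_1^{k_1}\cdots y_l^{k_l}\,T\Omega .$$

(d) Let $\mathcal B_0$ consist of the vectors $\cdots y_{-1}^{a_{-1}}y_0^{a_0}\Omega$, where $a\in\mathcal A$ and $a_s=k_s$ for all $s>0$. Then $\mathcal B_0\subset T\mathcal B_0\subset T^2\mathcal B_0\subset\cdots$, and the union is a topological basis of $\mathcal L(\Lambda)$.

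For $N=2$ and $k=1$, part (a) is the difference two condition. The bases of [BJKY, §3.5] are then the case of Theorem 2(b) in which $y_s=\tilde x(s-1)$ and the tail consists of their vectors $e^{\lambda_i-m\alpha}\mathbf 1$.

Outside type $A$, we describe $\mathcal A$ through the crystal rather than by a closed list of inequalities, and the tail comes from an existence argument.

## 3. Proof of Theorem 1

The idea of degenerating quantum loop algebras to Yangians goes back to Drinfeld. Here we place both structures in a two-parameter family and use the rigidity of $L$ to remove the poles that obstruct the degeneration.

### 3.1. A two-parameter system

For formal parameters $\epsilon,h$ and a complex number $c$, put
$$[c]=\frac{e^{c\epsilon}-1}{\epsilon},\qquad \eta(u)=h+\epsilon u,\qquad u_{[c]}=u+[c]\,\eta(u).$$
In this section $H_i^\pm(u)=1\pm\eta(u)\xi_i^\pm(u)$, $d=d_{ij}$, $q=e^{\epsilon/2}$ and $q_i=q^{d_{ii}}$. With the same expansion conventions as before, consider the following system (R).

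- **(R1)** $[\xi_i^\pm(u),\xi_j^\pm(v)]=0$ and $[\xi_i^+(u),\xi_j^-(v)]=\dfrac{[2d][k]}{(u-v_{[d]})(u_{[d]}-v_{[k]})}H_j^-(v)H_i^+(u)$.
- **(R2)** $[\xi_i^\pm(u),x_j^+(v)]=\pm\dfrac{[2d]}{u-v_{[d]}}x_j^+(v)H_i^\pm(u)$.
- **(R3)** $[\xi_i^+(u),x_j^-(v)]=\dfrac{[-2d]}{u-v_{[-d]}}x_j^-(v)H_i^+(u)$ and $[\xi_i^-(u),x_j^-(v)]=-\dfrac{[-2d]}{u-v_{[-d-k]}}x_j^-(v)H_i^-(u)$.
- **(R4)** $[x_i^+(u),x_j^-(v)]$ equals
$$\delta_{ij}(1+\epsilon\xi_{i,0})^{-1/2}\Big(\delta(u,v)\xi_i^+(u)+\delta(u_{[k]},v)\xi_i^-(u)-\sum_{m\ge1}\frac{[k]^m\eta(u)^{m-1}}{m!}\partial_u^m\delta(u,v)\Big).$$
- **(R5)** $(u-v_{[\pm d]})\,x_i^\pm(u)x_j^\pm(v)=(u_{[\pm d]}-v)\,x_j^\pm(v)x_i^\pm(u)$.
- **(R6)** For $i\ne j$ and $m=1-\langle\alpha_j,\alpha_i^\vee\rangle$,
$$\operatorname{Sym}_{u_1,\dots,u_m}\sum_{r=0}^m(-1)^r{m\brack r}_{q_i}x_i^\pm(u_1)\cdots x_i^\pm(u_r)\,x_j^\pm(v)\,x_i^\pm(u_{r+1})\cdots x_i^\pm(u_m)=0 .$$

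All coefficients are power series in $\epsilon$ and $h$. Let $A$ be a finite-dimensional commutative local $\mathbb C$-algebra with chosen nilpotent elements $\epsilon,h$. Then it makes sense to speak of a *solution over $A$*: a tuple $F$ of fields in $\operatorname{Hom}(V,V((u)))\otimes A$ satisfying (R). Homomorphisms respecting $\epsilon$ and $h$ carry solutions to solutions.

At $\epsilon=0$ we have $[c]=c$ and $u_{[c]}=u+ch$. Then (R) is (Y1)–(Y6) with powers of $h$ divided out, so the two systems are equivalent on $V[[h]]$.

At $\epsilon=h=0$, the system consists of (Y6) and
$$[\xi_{i,r},\xi_{j,s}]=2d_{ij}kr\delta_{r+s,0},\qquad [\xi_{i,r},x^\pm_{j,s}]=\pm2d_{ij}x^\pm_{j,r+s},$$
$$[x^+_{i,r},x^-_{j,s}]=\delta_{ij}(\xi_{i,r+s}+kr\delta_{r+s,0}),\qquad [x^\pm_{i,r+1},x^\pm_{j,s}]=[x^\pm_{i,r},x^\pm_{j,s+1}].$$
These are defining relations for $\hat{\mathfrak g}$ at level $k$ [Da, CJKT].

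**Lemma 4.** Let $V$ be a direct sum of integrable highest weight modules of level $k$, with tuple of fields $\bar F$. Suppose $\bar F+\tau F'$ is a solution over $\mathbb C[\tau]/(\tau^2)$ with $\epsilon=h=0$. Then $F'=[\phi,\bar F]$ for some $\phi\in\operatorname{End}V$.

*Proof.* The space $V\oplus\tau V$ is a $\hat{\mathfrak g}$-module and an extension of $V$ by $V$. Each vector is killed by all sufficiently long products of the $e_i$, and each $f_i$ is locally nilpotent, since both properties pass to extensions. A module with these two properties is completely reducible [Kac, Theorem 10.7]. So there is an equivariant section $1+\tau\phi$, and its equivariance says $F'=[\phi,\bar F]$. ∎

### 3.2. A solution with $h=\epsilon\sigma$

By Lusztig [Lu], the irreducible $U_q(\hat{\mathfrak g})$-module of highest weight $\Lambda$ has a $\mathbb C[[\epsilon]]$-form whose weight spaces are free of ranks $\dim L_\nu$. The Drinfeld root generators are obtained from Chevalley generators by the braid group action [Be], so they preserve this form. The element $K_i$ acts on weight $\nu$ by $q^{(\alpha_i,\nu)}$, and the central element acts by $C=q^k$.

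Let $\mathsf E_i(z),\mathsf F_i(z),\Psi_i^+(z),\Psi_i^-(z)$ be the usual Drinfeld currents evaluated at $z,C^{-1}z,C^{-1/2}z,C^{1/2}z$, respectively. Thus $\Psi_i^\pm(z)=K_i^{\pm1}+O(z^{\mp1})$. Put
$$p=e^{d\epsilon},\qquad \gamma=e^{k\epsilon},\qquad G(z,z')=\frac{pz-z'}{z-pz'} .$$
The Drinfeld relations [Be] consist of the Serre relations, which have the form (R6), the commutativity of the $\Psi$'s of equal sign, and
$$\Psi_i^+(z)\Psi_j^-(z')=\frac{G(z,z')}{G(z,\gamma z')}\Psi_j^-(z')\Psi_i^+(z),\qquad \Psi_i^\pm(z)\mathsf E_j(z')=G(z,z')\,\mathsf E_j(z')\Psi_i^\pm(z),$$
$$\Psi_i^+(z)\mathsf F_j(z')=G(z,z')^{-1}\mathsf F_j(z')\Psi_i^+(z),\qquad \Psi_i^-(z)\mathsf F_j(z')=G(\gamma z,z')^{-1}\mathsf F_j(z')\Psi_i^-(z),$$
$$[\mathsf E_i(z),\mathsf F_j(z')]=\frac{\delta_{ij}\,z'}{q_i-q_i^{-1}}\big(\delta(z,z')\Psi_i^+(z)-\delta(\gamma z,z')\Psi_i^-(z)\big),$$
$$(z-pz')\,\mathsf E_i(z)\mathsf E_j(z')=(pz-z')\,\mathsf E_j(z')\mathsf E_i(z),$$
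together with the last relation for $\mathsf F$, with $p^{-1}$ in place of $p$. The commutator relation and $K_i\equiv1$ show that $\Psi_i^\pm\equiv1\pmod\epsilon$.

Introduce a formal variable $\sigma$ and substitute $z=u+\sigma$, $z'=v+\sigma$ by Taylor expansion. Set $h=\epsilon\sigma$. Then
$$\epsilon z=\eta(u),\qquad e^{c\epsilon}z=u_{[c]}+\sigma .$$
Define
$$x_i^+(u)=\frac{\mathsf E_i(z)}z,\qquad x_i^-(u)=\frac{q_i-q_i^{-1}}{\epsilon}\,\frac{\mathsf F_i(z)}z,\qquad \xi_i^\pm(u)=\pm\frac{K_i\Psi_i^\pm(z)-1}{\epsilon z}.$$
Here $\xi_i^+$ contains only negative powers of $u$, and $\xi_i^-$ only nonnegative powers. Also $H_i^\pm(u)=K_i\Psi_i^\pm(z)$ and $K_i^2=1+\epsilon\xi_{i,0}$.

These fields satisfy (R). Relations (R1)–(R3) follow from $K_i\mathsf E_j=p\,\mathsf E_jK_i$, $K_i\mathsf F_j=p^{-1}\mathsf F_jK_i$ and the identities
$$\frac{G(z,z')}{G(z,\gamma z')}-1=-\frac{(p^2-1)(\gamma-1)zz'}{(z-pz')(pz-\gamma z')},\qquad \big(pG(z,z')\big)^{\pm1}-1=\frac{(p^{\pm2}-1)z}{z-p^{\pm1}z'} .$$
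Relation (R4) follows by Taylor expansion of $\big(\delta(u,v)-\delta(u_{[k]},v)\big)/\eta(u)$. Relations (R5) and (R6) are immediate.

At $\epsilon=\sigma=0$ we obtain a $\hat{\mathfrak g}$-module with the character of $L$, hence $L$ itself. Thus we have a solution $F$ on $L[[\epsilon,\sigma]]$ whose constant term $\bar F$ is the action on $L$. Its modes have the degrees required in Theorem 1 if $\deg\epsilon=0$ and $\deg\sigma=\delta$.

### 3.3. Existence

Call a monomial $\epsilon^i\sigma^j$ *good* if $j\le i$, and *bad* otherwise. The good monomials are exactly the monomials in $\epsilon$ and $h$. We remove the bad ones by conjugation.

Suppose that no bad monomial of total degree less than $m$ occurs in $F$, where $m\geq1$. Let
$$A\subset\mathbb C[[\epsilon,\sigma]]/(\epsilon,\sigma)^{m+1}$$
be spanned by the good monomials and the bad monomials of degree $m$. This is a subalgebra containing $\epsilon$ and $h$, and the truncation of $F$ is a solution over $A$.

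For a bad monomial $\mathsf m=\epsilon^i\sigma^j$ of degree $m$, consider
$$A\to\mathbb C[\tau]/(\tau^2),\qquad f\mapsto f(0)+\tau\cdot(\text{coefficient of }\mathsf m\text{ in }f).$$
A product of two nonconstant monomials of $A$ is good or zero. So this map is an algebra homomorphism, and it kills $\epsilon$ and $h$. By Lemma 4, the coefficient of $\mathsf m$ in $F$ equals $[\phi_{\mathsf m},\bar F]$ for some $\phi_{\mathsf m}$. Since $F$ is homogeneous, we may replace $\phi_{\mathsf m}$ by its component of weight $-j\delta$.

Conjugate $F$ by $1-\sum_{\mathsf m}\mathsf m\,\phi_{\mathsf m}$, summing over the bad monomials of degree $m$. The result is a homogeneous solution that agrees with $F$ in degrees less than $m$ and has no bad monomials of degree at most $m$.

These conjugations converge as $m\to\infty$. The limit has fields in $\operatorname{Hom}(L,L((u)))[[\epsilon,h]]$. It satisfies (R) with $\epsilon,h$ independent, because the substitution $h=\epsilon\sigma$ is injective on power series. Setting $\epsilon=0$ proves (a).

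### 3.4. Uniqueness

It suffices to show that two module structures $F,\tilde F$ on $V[[h]]$ are conjugate when they have the same classical limit $V$, with $V$ as in Lemma 4.

Suppose they agree modulo $h^m$, where $m\ge1$. The pair is a solution over
$$\{(f,\tilde f)\in(\mathbb C[h]/h^{m+1})^2:\ f\equiv\tilde f\bmod h^m\},$$
with parameters $0$ and $(h,h)$. The map $(f,\tilde f)\mapsto f(0)+\tau\,(\tilde f-f)/h^m$ is a homomorphism to $\mathbb C[\tau]/(\tau^2)$ that kills $(h,h)$. Lemma 4 gives
$$\tilde F-F\equiv h^m[\phi,\bar F]\pmod{h^{m+1}} .$$
After conjugating $F$ by $1+h^m\phi$, the structures agree modulo $h^{m+1}$. Passing to the limit proves (b). ∎

## 4. Proof of Theorem 2

### 4.1. The classical basis

Triangularity along crystal strings is a familiar tool for monomials in the $f_i$ (see [Li]). We adapt it to root vectors and then let the starting point of the word tend to $-\infty$.

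Let $\{G(b)\}_{b\in B}$ be the lower global basis of $L$ at $q=1$. Write $e_i^{(m)},f_i^{(m)}$ for divided powers. We use two standard properties [K1]:

- **(G1)** $f_i^mL$ is spanned by the $G(b)$ with $\varepsilon_i(b)\ge m$.
- **(G2)** If $\varepsilon_i(b)=0$ and $m\le\varphi_i(b)$, then $f_i^{(m)}G(b)\equiv G(\tilde f_i^mb)\pmod{f_i^{m+1}L}$.

Put $\dot{\mathsf s}_i=\exp(f_i)\exp(-e_i)\exp(f_i)$. If $e_ix=0$ and $x$ has $\alpha_i^\vee$-weight $m$, then $\dot{\mathsf s}_ix=f_i^{(m)}x$. Consequently
$$e_i^{(a)}\dot{\mathsf s}_i\,x=f_i^{(m-a)}x\qquad(0\le a\le m).\tag{1}$$

**Lemma 5.** Let $a\ge0$ be an integer. Modulo the span of the $G(b')$ with $\varphi_i(b')>a$,
$$e_i^{(a)}\dot{\mathsf s}_i\,G(b)\equiv\begin{cases}G(\tilde f_i^{\,\varphi_i(b)-a}b)&\text{if }\varepsilon_i(b)=0\text{ and }a\le\varphi_i(b),\\0&\text{otherwise.}\end{cases}$$

*Proof.* Put $m=\varphi_i(b)-\varepsilon_i(b)$ and $r=m-a$. The left side has $\alpha_i^\vee$-weight $a-r$. In that weight, $\varphi_i(b')>a$ is equivalent to $\varepsilon_i(b')>r$. If $r<0$, this holds for every $b'$, and we are in the second case.

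If $r\ge0$, then by (G1) we are computing modulo $f_i^{r+1}L$. Write $G(b)=\sum_{j\ge0}f_i^{(j)}x_j$ with $e_ix_j=0$. Both $e_i^{(a)}\dot{\mathsf s}_i$ and $f_i^{(r)}$ send the $j$-th summand into $\mathbb Cf_i^{r+j}x_j$. By (1) they agree on $x_0$. Hence $e_i^{(a)}\dot{\mathsf s}_iG(b)\equiv f_i^{(r)}G(b)$. Now apply (G1) if $\varepsilon_i(b)>0$, and (G2) otherwise. ∎

For $M\in\mathbb Z$, let $\mathcal S_M$ be the set of $a\in\mathcal S$ that vanish for $s\le M$. Order $\mathcal S$ lexicographically, comparing at the smallest index where two sequences differ.

For $b\in B$, let $a^M(b)\in\mathcal S_M$ be the exponent sequence of the path $(b_s)_{s\ge M}$ starting at $b_M=b$, extended by zeros. The map $a^M$ is injective, because $b_s$ and $a_s$ determine $b_{s-1}$. For $a\in\mathcal S_M$ put
$$Z_M(a)=e_{i_{M+1}}^{(a_{M+1})}\dot{\mathsf s}_{i_{M+1}}\cdots e_{i_m}^{(a_m)}\dot{\mathsf s}_{i_m}\,v_\Lambda\qquad(m\gg0).$$
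By (1), this does not depend on $m$.

**Lemma 6.** The vector $Z_M(a)$ is a linear combination of the $G(b)$ with $a^M(b)\ge a$. If $a=a^M(b)$, the coefficient of $G(b)$ is $1$.

*Proof.* We induct, for all $M$ at once, on the least $j\ge0$ such that $a_s=k_s$ for all $s>M+j$. If $j=0$, then $Z_M(a)=G(b_\Lambda)$ and $a=a^M(b_\Lambda)$.

Otherwise put $i=i_{M+1}$, and obtain $a'$ from $a$ by replacing $a_{M+1}$ with $0$. Then
$$Z_M(a)=e_i^{(a_{M+1})}\dot{\mathsf s}_i\,Z_{M+1}(a').$$
By induction, each term $G(b')$ of $Z_{M+1}(a')$ has $a^{M+1}(b')\ge a'$. Apply Lemma 5 to it. The error terms have exponent greater than $a_{M+1}$ at position $M+1$. The main term, if present, has exponent $a_{M+1}$ there, followed by the exponents of $b'$. Finally, if $a=a^M(b)$, then $G(b)$ is the main term for exactly one $b'$, namely $\tilde e_i^{\max}b$, whose coefficient is $1$. ∎

Choose nonzero vectors $\bar\Omega_m$ in the lines $L_{w_m\Lambda}$ with $\bar\Omega_{m-1}=\bar y_m^{k_m}\bar\Omega_m$. This is possible by (1), and it defines classical monomials $\bar y^a$.

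Put $\dot w_0=1$ and $\dot w_s=\dot w_{s-1}\dot{\mathsf s}_{i_s}$. Up to nonzero scalars, $\bar y_s=\dot w_{s-1}e_{i_s}\dot w_{s-1}^{-1}$ and $\bar\Omega_m=\dot w_mv_\Lambda$. The product telescopes:
$$\bar y^a\in\mathbb C^\times\,\dot w_MZ_M(a)\qquad(a\in\mathcal S_M).\tag{2}$$

**Proposition 7.** The family $\{\bar y^a:a\in\mathcal A\}$ is a basis of $L$. Moreover, for $a\in\mathcal A$, the vector $\bar y^a$ is not a linear combination of vectors $\bar y^{a'}$ with $a'\in\mathcal S$ and $a'>a$.

*Proof.* Fix a weight $\nu$ and put
$$\mathcal A_M(\nu)=\{a^M(b):\ \operatorname{wt}b=w_M^{-1}\nu\}.$$
By Lemma 6 and (2), this set indexes a basis of $L_\nu$, for every $M$.

For all $M\ll0$, $\nu-\beta_M$ is not a weight of $L$, since its $\delta$-coefficient is too large. As $w_M\alpha_{i_M}=-\beta_M$, every $b$ of weight $w_M^{-1}\nu$ then has $\varepsilon_{i_M}(b)=0$. Its path therefore extends to the left by $b_{M-1}=\tilde f_{i_M}^{\max}b$, with new exponent $a_M=0$. The element $b_{M-1}$ has weight $w_{M-1}^{-1}\nu$.

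Thus $\mathcal A_M(\nu)\subset\mathcal A_{M-1}(\nu)$ for $M\ll0$. Both sets have $\dim L_\nu$ elements, so they are equal. Iterating the extension shows that this stable set lies in $\mathcal A$. Conversely, an element of $\mathcal A$ with path $(b_s)$ equals $a^M(b_M)$ for all $M\ll0$. It therefore belongs to the stable set for the weight of its monomial. This proves the first assertion.

For the second, suppose there were such a linear relation. Choose $M$ so that all sequences in it lie in $\mathcal S_M$, and let $a=a^M(b)$. By Lemma 6, $G(b)$ occurs in $Z_M(a)$ but in no $Z_M(a')$ with $a'>a$. By (2), this is a contradiction. ∎

### 4.2. Lifting to the double Yangian

For any tail, $y^a$ reduces modulo $h$ to $\bar y^a$. So Theorem 2(b) follows from Proposition 7.

For (a), let $P_m$ be the set of homogeneous elements of degree $w_m\Lambda$ in $L[[h]]/h^mL[[h]]$ that reduce to $\bar\Omega_m$. Explicitly,
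$$P_m=\bar\Omega_m+\bigoplus_{1\le j<m}h^jL_{w_m\Lambda-j\delta}\qquad(m\ge1).$$
This is a nonempty finite-dimensional affine space. Since $w_m\Lambda+k_m\beta_m=w_{m-1}\Lambda$, the operator $y_m^{k_m}$ induces an affine map $P_m\to P_{m-1}$.

For fixed $m$, the images of the $P_{m'}$ with $m'\ge m$ form a decreasing chain of nonempty affine subspaces of $P_m$. The chain stabilizes, and the stable images map onto one another. Hence there is a compatible sequence $z_m\in P_m$. Regard $z_m$ as a polynomial in $h$ and put
$$\Omega_s=\lim_{m\to\infty}y_{s+1}^{k_{s+1}}\cdots y_m^{k_m}z_m .$$
The terms with indices $m$ and $m+1$ agree modulo $h^m$, so the limit exists. It reduces to $\bar\Omega_s$ and satisfies $\Omega_{s-1}=y_s^{k_s}\Omega_s$. This proves Theorem 2. ∎

### 4.3. A consequence for principal subspaces

Let $W\subset L$ be spanned by all products of the $\bar y_s$ applied to $v_\Lambda$. For regular $\mu$ this is the principal subspace of [FS]. For a multiple of a minuscule coweight it is the Feigin–Stoyanovsky type subspace of [P2].

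**Corollary 8.** For every $\mathfrak g$, $\Lambda$ and $\mu$, the vectors $\bar y^a$ with $a\in\mathcal A$ and $a_s=k_s$ for all $s>0$ form a basis of $W$.

*Proof.* These vectors lie in $W$ and are independent. Fix $\nu$. Take $M\ll0$ so that $\mathcal A_M(\nu)\subset\mathcal A$ and $W_\nu$ is spanned by products involving only indices $s>M$.

For $s>M$ the root $w_M^{-1}\beta_s$ is positive. So $\dot w_M^{-1}W_\nu$ lies in the Demazure module of $w_M^{-1}=\mathsf s_{i_{M+1}}\cdots\mathsf s_{i_0}$. By [K2], this module is spanned by the $G(b)$ with $\tilde e_{i_0}^{\max}\cdots\tilde e_{i_{M+1}}^{\max}b=b_\Lambda$. For such $b$, the sequence $a^M(b)$ equals $k_s$ for all $s>0$. Hence $\dim W_\nu$ is at most the number of listed vectors of weight $\nu$. ∎

## 5. Proof of Theorem 3

### 5.1. The difference conditions

Let $\pi$ be the rotation $\alpha_i\mapsto\alpha_{i+1}$ and put $\chi=\mathsf s_1\pi$. Then $\chi^s=w_s\pi^s$, so $\beta_s=\chi^{s-1}\alpha_1$. For $\gamma_j=\alpha_1+\dots+\alpha_j$ we have $\chi\gamma_j=\gamma_{j+1}$ if $j<n$, and $\chi\gamma_n=\gamma_1+\delta$. Therefore
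$$\beta_{nr+j}=\gamma_j+r\delta .$$
Also $w_{nN}=\chi^{nN}$ is the translation attached to $\mu=N\omega_1^\vee$, which has length $nN$. Since $\bar y_{nr+j}=E_{1,j+1}\otimes t^r$, the $y_s$ are root operators. Their reductions commute, and $\bar y_s\bar\Omega_m=0$ for $s>m$.

Let $\mathcal D$ be the right side of Theorem 3(a). We use two classical facts [P1, P2], transported by the diagram automorphism:

1. On $L$ one has $E_{1,j_0}(z)\cdots E_{1,j_k}(z)=0$ for all $j_0,\dots,j_k\ge2$.
2. The vectors $\bar y^a$ with $a\in\mathcal D$ and $a_s=k_s$ for $s>0$ are linearly independent. These are Primc's $(k,N)$-admissible monomials; his initial conditions are our inequalities that involve both $a_0$ and $a_1$.

The operator $\dot w_l$ shifts indices by $l$, up to scalars. Applying its powers to fact 2 shows that all $\bar y^a$ with $a\in\mathcal D$ are independent. By Proposition 7, it now suffices to prove $\mathcal A\subset\mathcal D$.

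Suppose $a\in\mathcal S$ and $a_s+\dots+a_{s+n}>k$. Write $\bar y^a=\mathbf m\,\mathbf m'\,\bar\Omega_m$ with $m\gg0$, where $\mathbf m$ is a monomial of degree $k+1$ in $\bar y_s,\dots,\bar y_{s+n}$. A coefficient of a relation in fact 1 expresses $\mathbf m$ through other monomials. These have the same sum of indices as $\mathbf m$ and the same multiset of indices modulo $n$.

Consider monomials with this multiset, with no index below $s$, and with no more factors $\bar y_s$ than $\mathbf m$. Among them, $\mathbf m$ is the unique one with least index sum. So every other monomial in the relation either has an index below $s$ or has more factors $\bar y_s$.

Apply the relation to $\mathbf m'\bar\Omega_m$. Terms containing an index above $m$ vanish, and finitely many terms remain. This expresses $\bar y^a$ through vectors $\bar y^{a'}$ with $a'>a$. By Proposition 7, $a\notin\mathcal A$. This proves (a).

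### 5.2. Evaluation submodules

The modes with $r\ge0$ satisfy Drinfeld's relations for the Yangian $Y$ of $\mathfrak{sl}_N$, and $Y/hY=U(\mathfrak g[t])$. Let $V_\lambda$ be the irreducible $\mathfrak{gl}_N$-module of highest weight $\lambda$, with highest vector $\zeta_0$.

We recall the evaluation action of $Y$ on $V_\lambda[[h]]$; see [M, Chapters 1, 3, 5], with $u$ replaced by $-u/h$. Let $D_1(u),\dots,D_N(u)$ be the diagonal entries in the Gauss decomposition of the matrix $(u\delta_{ij}-hE_{ij})$. Then
$$x^+_{i,0}=E_{i,i+1},\qquad x^-_{i,0}=E_{i+1,i},\qquad x^+_{1,r}=(hE_{11})^rE_{12},$$
$$H_i^+(u)=D_{i+1}\big(u+\tfrac{i-1}2h\big)\,D_i\big(u+\tfrac{i-1}2h\big)^{-1}.$$
Modulo $h$, the ideal $t\mathfrak g[t]$ acts by zero. On an irreducible $\mathfrak{gl}_m$-submodule of highest weight $\varrho$, the Capelli determinant acts by
$$D_1(u)D_2(u+h)\cdots D_m(u+(m-1)h)=\prod_{j=1}^m\big(u+(j-1-\varrho_j)h\big).\tag{3}$$
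In particular, $\zeta_0$ satisfies $(\mathrm H_\lambda)$.

**Lemma 9.** Let $\mathcal M$ be a restricted module with classical limit $L(\Lambda)$. The inclusion of $V_\lambda$ as the top component of $L(\Lambda)$ lifts to a $Y$-homomorphism $\iota:V_\lambda[[h]]\to\mathcal M$. The solutions of $(\mathrm H_\lambda)$ in $\mathcal M$ are exactly $\mathbb C[[h]]\,\iota(\zeta_0)$.

*Proof.* We first show that every extension $0\to L\to E\to V_\lambda\to0$ of $\mathfrak g[t]$-modules splits. The space $\mathfrak gt^r$ is spanned by $r$-fold commutators of elements of $\mathfrak gt$, and $\mathfrak gt\cdot E\subset L$. So each vector of $E$ is killed by $\mathfrak gt^r$ for $r\gg0$.

Induce to level $k$ and push out along $\operatorname{Ind}L\to L$. We obtain an exact sequence of restricted $\hat{\mathfrak g}$-modules
$$0\to L\to E'\to\operatorname{Ind}V_\lambda\to0,$$
in which $E$ is the preimage of $V_\lambda$. The Sugawara energy operator has the same lowest eigenvalue on both ends, with eigenspace $V_\lambda$ in each. Its corresponding generalized eigenspace in $E'$ is finite-dimensional, lies in $E$, maps onto $V_\lambda$, and is killed by $t\mathfrak g[t]$. Weyl's theorem gives a splitting.

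Now suppose a lift $\iota$ intertwines the actions modulo $h^m$, where $m\geq1$. The map $x\mapsto h^{-m}(x\iota-\iota x)\bmod h$ is a derivation from $Y/hY$ to $\operatorname{Hom}(V_\lambda,L)$. Since extensions split, it has the form $x\mapsto x\phi-\phi x$. Then $\iota-h^m\phi$ intertwines modulo $h^{m+1}$. Iteration gives the homomorphism.

Let $\Omega$ satisfy $(\mathrm H_\lambda)$, with $\bar\Omega\ne0$. Then $\bar\Omega$ has $\mathfrak g$-weight $\lambda$ and is killed by $\mathfrak n_+[t]$ and $t\mathfrak h[t]$. So the $\lambda$-weight space of $U(\mathfrak g[t])\bar\Omega$ is $\mathbb C\bar\Omega$. Every nonzero $\mathfrak g[t]$-submodule of $L$ contains $v_\Lambda$, so $\bar\Omega\in\mathbb Cv_\Lambda$. Subtract a multiple of $\iota(\zeta_0)$, divide by $h$, and repeat. ∎

This proves (b).

### 5.3. The translation operator

For $m\ge0$, define a new action $\rho_m$ on $\mathcal L(\Lambda)$ by
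$$x_1^+(u)\mapsto p_m(u)\,x_1^+(u),\qquad x_1^-(u)\mapsto\frac{x_1^-(u)}{p_m(u-kh)},\qquad H_1^+(u)\mapsto\frac{p_m(u)}{p_m(u-kh)}H_1^+(u),$$
leaving the other currents unchanged. Relation (Y4) is preserved because $p_m(u)/p_m(v-kh)$ equals $1$ at $v=u+kh$. Every other relation is simply multiplied by a scalar series. Under $\rho_m$, the element $E_{1,j+1}\in\mathfrak g$ acts as $y_{nm+j}$.

For $\lambda\in\mathbb Z^N$ put
$$\lambda'=(\lambda_N+k+1,\ \lambda_1+1,\ \dots,\ \lambda_{N-1}+1).$$
Let $\lambda^{[m]}$ be the $m$-th iterate, and let $\Lambda^{[m]}$ be the corresponding weight of level $k$. Directly from the definitions,
$$\lambda^{[m]}_j-\lambda^{[m]}_{j+1}=k_{j-m}=k_{nm+j},\qquad \lambda^{[m]}_N+1=c_{m+1},\qquad \lambda^{[N]}=\lambda+(k+N)(1,\dots,1).$$

**Lemma 10.** The classical limit of $\rho_m$ is $L(\Lambda^{[m]})$. There are vectors $\Omega^{[m]}$, nonzero modulo $h$, with $\Omega^{[0]}=\Omega$, such that $\Omega^{[m]}$ satisfies $(\mathrm H_{\lambda^{[m]}})$ for $\rho_m$ and
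$$\Omega^{[m]}=y_{nm+1}^{k_{nm+1}}\cdots y_{nm+n}^{k_{nm+n}}\,\Omega^{[m+1]}.\tag{4}$$

*Proof.* The action $\rho_{m+1}$ is obtained from $(\rho_m,\lambda^{[m]})$ exactly as $\rho_1$ is obtained from $(\rho_0,\lambda)$. So it suffices to carry out the first step.

Rescale $\iota$ in Lemma 9 by a unit so that $\iota(\zeta_0)=\Omega$. Let $\zeta\in V_\lambda$ be a nonzero vector of the extremal weight
$$\nu=(\lambda_N,\lambda_1,\dots,\lambda_{N-1}).$$
Apply $E_{1N}^{k_n},\dots,E_{12}^{k_1}$ to $\zeta$ in turn. Each operator $E_{1,j+1}^{k_j}$ produces a nonzero extremal vector, with coordinates $1$ and $j+1$ of the weight exchanged. So we may normalize $\zeta$ by
$$E_{12}^{k_1}\cdots E_{1N}^{k_n}\zeta=\zeta_0 .$$
Put $\Omega^{[1]}=\iota(\zeta)$. Then (4) holds.

For $i\ge2$ we have $(\nu,\alpha_i)\ge0$, so $\nu+\alpha_i$ is not a weight of $V_\lambda$. Hence $x^+_{i,r}\zeta=0$ for $r\ge0$. For $i=1$ and $r\ge0$, the twisted mode gives
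$$(x^+_{1,r+1}-c_1h\,x^+_{1,r})\zeta=h\,(E_{11}-\lambda_N-1)(hE_{11})^rE_{12}\zeta=0 .$$

The vector $\zeta$ generates the irreducible $\mathfrak{gl}_j$-module of highest weight $(\lambda_1,\dots,\lambda_{j-1},\lambda_N)$. Formula (3) therefore gives
$$D_j(u)\zeta=\big(u-(\nu_j+1)h\big)\frac{u-\lambda_Nh}{u-(\lambda_N+1)h}\,\zeta,$$
and hence
$$H_i^+(u)\zeta=\frac{u+(\frac{i-1}2-\nu_{i+1}-1)h}{u+(\frac{i-1}2-\nu_i-1)h}\,\zeta .$$
The twist multiplies the eigenvalue for $i=1$ by $(u-c_1h)/(u-(c_1+k)h)$. This replaces $\nu_1+1$ by $\nu_1+k+1$. So $\Omega^{[1]}$ satisfies $(\mathrm H_{\lambda'})$ for $\rho_1$.

The classical limit of $\rho_1$ is the twist of $L$ by the automorphism induced by $\operatorname{diag}(t,1,\dots,1)$, so it is irreducible. In it, $e_0=E_{N1}\otimes t$ acts as the original $E_{N1}$. This operator kills $\zeta$, because the first coordinate $\nu_1=\lambda_N$ is minimal. Thus $\bar\Omega^{[1]}$ is a highest vector of weight $\Lambda^{[1]}$. ∎

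Put $\kappa=k+N$. Let $\rho'$ be obtained from $\rho_N$ by replacing $u$ with $u+\kappa h$ in all currents. The relations are invariant under this shift. The classical limit of $\rho'$ is $L(\Lambda)$, and $\Omega^{[N]}$ satisfies $(\mathrm H_\lambda)$ for $\rho'$.

By Theorem 1(b), there is an isomorphism $T$ from $\rho_0$ to $\rho'$. By Lemma 9, we can rescale it so that $T\Omega=\Omega^{[N]}$. Equations (4) then give
$$\Omega=y_1^{k_1}\cdots y_l^{k_l}\,T\Omega .$$

Shifts preserve residues, so $T$ commutes with $x^+_{j,0}$ for $j\ge2$. Also $p_{r+N}(u)=p_N(u)\,p_r(u-\kappa h)$ for all $r\in\mathbb Z$. Therefore
$$Ty_{nr+j}T^{-1}=\operatorname{Res}_u\,p_r(u)\,p_N(u+\kappa h)X_j(u+\kappa h)=\operatorname{Res}_u\,p_{r+N}(u)X_j(u)=y_{nr+j+l}.$$
This proves (c).

It follows that
$$T^m\Omega=y_{ml+1}^{k_{ml+1}}\cdots y_{ml+l}^{k_{ml+l}}\,T^{m+1}\Omega\qquad(m\ge0).\tag{5}$$
Modulo $h$, the vector $T\Omega$ is obtained from $v_\Lambda$ by a product of real root vectors, and $T$ conjugates real root vectors to real root vectors. So each $T^m\Omega$ reduces to a nonzero weight vector, and (5) shows that its weight is $w_{ml}\Lambda$.

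Hence the vectors $\Omega_{ml}=T^m\Omega$ extend to a tail. For this tail,
$$T^m\mathcal B_0=\{y^a:\ a\in\mathcal A,\ a_s=k_s\text{ for all }s>ml\}.$$
These sets increase with $m$, and their union is the basis of Theorem 2(b). This proves (d). ∎
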